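\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{imported}[theorem]{Imported Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Bond Dimension and the Matrix-Vector Complexity of Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study algorithms that see a matrix $A\in\R^{n^q\times n^q}$ only through products $Av$, where $v$ is a tensor network vector of bond dimension $\chi$.
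On every tree network, including the tensor train, we prove that estimating the trace takes $\exp(\Omega(q/(\chi\log_n(n\chi))))$ queries, up to polynomial factors.
This is optimal for the hierarchical Tucker format.
It shows that no query distribution, adaptive strategy or post-processing can avoid the near-linear bond dimension used by recent tensor train sketches.
On a square grid the answer is different: the threshold for polynomial query complexity is $\chi=2^{\Theta(\sqrt{\log q})}$.
These lower bounds need no conditioning assumption, and they extend to every Schatten norm and to low-rank approximation.
They come from a nuclear norm inequality for random matrices, which implies that a sum of exponentially many network vectors has exponentially small overlap with a random product vector, however its terms cancel.
\end{abstract}

\section{Introduction}

Many operators in quantum physics and high-dimensional numerical analysis are too large to apply to a general vector, but can be applied to a vector stored as a tensor network.
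The cost of one product is governed by the bond dimension $\chi$ of that vector.
An algorithm therefore spends two resources: the number of products, and the bond dimension of each.

\begin{definition}
Fix a tensor network with $q$ physical legs of dimension $n$, a bond dimension $\chi$, and a matrix $A\in\R^{n^q\times n^q}$.
Given a network vector $v$, the \emph{matrix-vector oracle} returns $Av$, and the \emph{vector-matrix-vector oracle} returns $v^\intercal Av$.
\end{definition}

When $\chi=1$, the queries are Kronecker products.
Meyer, Swartworth and Woodruff \cite{MSW25} proved that exponentially many such queries are needed, provided that the matrix of queries is well conditioned.
Recent work escapes this barrier by raising the bond dimension.
Gaussian tensor trains with $\chi\approx q$ estimate the trace with $O(1)$ queries and also support low-rank approximation \cite{BKO26,CEMT26,CDF26}.
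This remedy is expensive, since each query then stores about $nq^3$ numbers.
Cama\~no, Epperly, Meyer and Tropp \cite{CEMT26} show that Gaussian tensor trains do need $\chi\gtrsim q$.
That leaves open whether the cost belongs to the Gaussian distribution or to the problem.
A better distribution, or an adaptive algorithm, might succeed with $\chi=\operatorname{polylog}(q)$, or even with $\chi=2$.

We show that the cost belongs to the problem, and we determine the tradeoff between the two resources.

\begin{theorem}[Informal version of Corollary~\ref{cor:shapes} and Theorem~\ref{thm:upper}]
On any tree network, estimating the trace of a PSD matrix within a factor of $2$ takes
\[
t\ \ge\ \frac{1}{\operatorname{poly}(n,q,\chi)}\exp\left(\Omega\Big(\frac{q}{\chi\log_n(n\chi)}\Big)\right)
\]
matrix-vector queries.
On the balanced binary tree, this exponent is optimal up to a constant factor.
\end{theorem}

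For fixed $n$, any tensor train algorithm with polynomially many queries thus needs $\chi=\Omega(q/\log^2q)$.
The same bound holds for Schatten norm estimation and for low-rank approximation.
Already at $\chi=1$, it removes the conditioning assumption of \cite{MSW25}, and it extends their trace bound from the vector-matrix-vector oracle to the stronger matrix-vector oracle.

For tensor trains, the known upper bound is $\exp(O(q/\chi))$.
We match it when $n\ge\chi^{\Omega(1)}$.
For smaller $n$, a factor $\log_n\chi$ remains in the exponent, which we remove in two cases.

\begin{theorem}[Informal version of Theorem~\ref{thm:tt}]
For tensor trains with any $n\ge2$, estimating the trace with $O(1)$ vector-matrix-vector queries requires $\chi=\Omega(q)$.
Well-conditioned algorithms need $\exp(\Omega(q/\chi))$ matrix-vector queries, up to polynomial factors.
\end{theorem}

Our general bound applies to networks of any shape, and the shape matters.

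\begin{theorem}[Informal version of Corollary~\ref{cor:shapes} and Theorem~\ref{thm:upper}]
On the square grid with $n=2$, bond dimension $2^{C\sqrt{\log q}}$ suffices to estimate the trace with $O(1)$ queries.
With bond dimension $2^{c\sqrt{\log q}}$, every algorithm needs $\exp(q^{0.99})$ queries for large $q$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} gives the formal statements.
Section~\ref{sec:ortho} proves the central orthogonality estimate.
Section~\ref{sec:lower} turns it into query lower bounds, and Section~\ref{sec:upper} proves the upper bounds.

\subsection{Related Work}

Meyer and Avron \cite{MA23} computed the variance of Hutchinson's estimator with Kronecker vectors, and \cite{CEMT25} studies such vectors as oblivious subspace injections.
Gaussian tensor train sketches go back to \cite{RR20}, and recursive tree sketches to \cite{AKK20}.
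Ma and Solomonik \cite{MS22} prove cost lower bounds for Gaussian network embeddings that satisfy a particular sufficient condition.
Random vectors on the grid with polynomial bond dimension are studied in \cite{LDT24}.
We know of no earlier lower bound against arbitrary algorithms that tracks the bond dimension.

Our proofs borrow several ideas.
Hiding a spike under Gaussian noise follows \cite{SER17,MSW25}.
Using the ranks of many flattenings at once is familiar from multilinear circuit lower bounds \cite{Raz09}.
Sums over domain walls are the standard way to compute fourth moments of random tensor networks \cite{HNQ16,DHB20}; here they bound a first moment of an arbitrary vector.
The row and column norms in Lemma~\ref{lem:nuclear} are those of the noncommutative Khintchine inequality \cite{LPP91,HM07}.
We also use the small-ball method \cite{KM15}, and VC bounds for tensor networks in the style of \cite{KR21}.

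\section{Preliminaries}\label{sec:prelim}

We write $D=n^q$ with $n\ge2$, and $[m]=\{1,\dots,m\}$.
The letters $c,C$ denote positive absolute constants.
We use $\norm\cdot$ for the Euclidean and spectral norms, $\norm\cdot_F$ for the Frobenius norm, and $\norm\cdot_*$ for the nuclear norm.
The orthogonal projection onto a subspace $H$ is $P_H$.

\paragraph{Networks.}
A \emph{network} is a graph whose vertices carry $q$ physical legs in total, each of dimension $n$.
A \emph{network vector} is formed by placing a real tensor, called a core, at every vertex, and contracting along the edges.
Each edge index ranges over $[\chi]$.
We let $p$ be the total number of core entries.
A \emph{tree network} is a rooted tree with at most $2q$ vertices, each with at most two children and at most one leg, so $p\le2qn\chi^3$.
The \emph{tensor train} is the path with one leg per vertex.
The \emph{balanced tree} (hierarchical Tucker format) is the complete binary tree with legs at its leaves, where $q$ is a power of two.
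The \emph{grid} (PEPS) is the $\sqrt q\times\sqrt q$ lattice with one leg per vertex, and for it we take $n=2$.

For a tensor $\psi$ and a set $S$ of its modes, the \emph{flattening} $\psi_S$ is the matrix with the modes in $S$ as rows and the other modes as columns.
Suppose $S$ consists of the legs on a vertex set that is left by $e$ edges.
Then $\rank\psi_S\le\chi^e$ for every network vector $\psi$, because the flattening factors through those edges.

\paragraph{Algorithms.}
Algorithms are randomized and adaptive, use exact arithmetic, and must succeed with probability $\frac23$.
An estimate is \emph{within a factor $\Gamma\ge1$} of $x$ if it lies in $[x/\Gamma,\Gamma x]$.
As in \cite{MSW25}, an algorithm is \emph{$\kappa$-conditioned} if the matrix of its queries has condition number at most $\kappa$.
By halting when necessary, we may assume that the query budget $t\ge1$ and any conditioning bound are respected on all inputs.

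\paragraph{Probability.}
A \emph{spherical vector} in $\C^N$ is a uniformly random $w$ with $\norm w^2=N$.
It satisfies $\E[ww^*]=I$ and
\begin{equation}\label{eq:fourth}
\E[\bar w_aw_b\bar w_cw_e]=\tfrac{N}{N+1}(\delta_{ab}\delta_{ce}+\delta_{ae}\delta_{bc}).
\end{equation}

\begin{imported}[{\cite[Theorem 2.2]{GJ95} and \cite[Theorem 8.3.23]{Ver18}}]\label{imp:vc}
Let $Q(x,y)$ be a real polynomial of degree at most $r$.
The sets $B_x=\{y:Q(x,y)>0\}$, for $x\in\R^k$, form a class of VC dimension at most $V=2k\log_2(8er)$.
Consequently, for iid $y_1,\dots,y_K$,
\[
\E\sup_x\Big|\tfrac1K\#\{j:y_j\in B_x\}-\Pr[y_1\in B_x]\Big|\le C\sqrt{V/K}.
\]
\end{imported}

\begin{imported}[{Gaussian hypercontractivity, \cite[Chapter 5]{Jan97}}]\label{imp:hyper}
A real polynomial $f$ of degree at most $2$ in Gaussian variables satisfies $\E f^4\le81(\E f^2)^2$.
\end{imported}

\section{Technical Overview}\label{sec:overview}

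\subsection{Lower Bounds for Arbitrary Networks}

Our bound counts the regions of the network whose physical dimension exceeds the dimension of their connection to the rest.

\begin{definition}
An \emph{$(m,d)$-partition}, for integers $m\ge0$ and $d\ge1$, splits the vertices into regions $R_0,\dots,R_m$, where $R_0$ may be empty.
It also gives each $j\in[m]$ a parent $\pi(j)\in\{0,\dots,j-1\}$.
For $S\subseteq[m]$, let $\partial S$ count the $j\in[m]$ for which exactly one of $j$ and $\pi(j)$ lies in $S$.
We require that:
\begin{enumerate}
\item For each $j\ge1$, the legs in $R_j$ have total dimension $n_j\ge16d$.
\item For each $S\subseteq[m]$, the number $e$ of edges leaving $\bigcup_{j\in S}R_j$ satisfies $\chi^e\le d^{\partial S}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the network has an $(m,d)$-partition, and set $\beta=m/(544d)$.
\begin{enumerate}
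\item[(a)] A vector-matrix-vector algorithm that estimates the trace of every PSD matrix within a factor $\Gamma$ needs $t\ge(e^\beta/(650\Gamma))^{2/3}$ queries.
\item[(b)] A matrix-vector algorithm needs $t\ge c\,(e^\beta/(\Gamma^2p^3))^{1/7}$ queries to perform either of these tasks for every PSD matrix $A$:
\begin{itemize}
\item estimate a given Schatten norm of order in $[1,\infty]$, such as the trace, within a factor $\Gamma$;
\item return a matrix $\hat A$, of any rank, with $\norm{A-\hat A}\le\Gamma\sum_{i\ge2}\lambda_i(A)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:shapes}
For every tree network, Theorem~\ref{thm:main} holds with
\[
\beta\ge\frac{q}{1088\,\chi\ell}-1,\qquad\text{where }\ell=\lceil\log_n(16\chi)\rceil.
\]
For the grid with $\chi\ge2$, it holds with $\beta\ge q\,2^{-C\log^2\chi}-1$.
\end{corollary}
\begin{proof}
In a tree, repeatedly remove a lowest subtree that carries at least $\ell$ legs.
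Each removed subtree carries at most $2\ell-1$ legs, and the remainder $R_0$ carries fewer than $\ell$.
So there are $m\ge\frac q{2\ell}-\frac12$ subtrees, which we number in reverse order of removal.
Each hangs by one edge from a region of smaller index, which we call its parent.
(A subtree containing the root has parent $0$.)
This is an $(m,\chi)$-partition.

In the grid, let $s=\lceil4\log_2\chi\rceil+1\le6\log_2\chi$.
Take $m=\lfloor\sqrt q/s\rfloor^2$ disjoint $s\times s$ squares, put the other vertices in $R_0$, and let $\pi\equiv0$ and $d=\chi^{4s}$.
At most $4s$ edges leave each square, and $2^{s^2}\ge16d$.
If $s\le\sqrt q$, then $m\ge q/(4s^2)$ and the bound follows.
Otherwise, the claimed bound on $\beta$ is at most $0$ for large $C$.
\end{proof}

Theorem~\ref{thm:main} rests on the following estimate.
Let $n_0$ be the total dimension of the legs in $R_0$, with $n_0=1$ if there are none.

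\begin{lemma}\label{lem:overlap}
Fix an $(m,d)$-partition.
Let $u=u_0\otimes\cdots\otimes u_m$ for independent spherical vectors $u_j\in\C^{n_j}$.
Then every sum $\psi$ of $t$ network vectors satisfies
\[
\E|\psi^\intercal u|\le\sqrt t\;e^{-m/(544d)}\norm\psi.
\]
\end{lemma}

For comparison, $\E|\psi^\intercal u|^2=\norm\psi^2$.
The right side involves the norm of the sum and not the norms of its terms, which is why no condition number appears.

There are two obstacles to proving the lemma.
The terms of $\psi$ can cancel almost exactly, so we cannot treat them one at a time.
And $\psi$ can have rank $t\chi$ across every edge, so no single flattening says much.
However, a flattening that cuts $k$ edges has rank at most $t\chi^k$, so the factor $t$ is paid only once.
To exploit this, we contract $u$ into $\psi$ one region at a time, and we track the nuclear norms of all the flattenings.

\subsection{Sharp Bounds for Tensor Trains}

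For a single tensor train, a separate argument gains a factor $1-c/\chi$ per mode, and not just per region.

\begin{lemma}\label{lem:single}
There is a random $u\in\C^D$ with $\norm u^2=D$ such that, for every $\chi$, every tensor train $\psi$ of bond dimension $\chi$ satisfies $\E|\psi^\intercal u|\le Ce^{-cq/\chi}\norm\psi$.
\end{lemma}

We prove Lemma~\ref{lem:single} in Appendix~\ref{app:single}.

\begin{theorem}\label{thm:tt}
Consider tensor train queries, with any $n\ge2$.
\begin{enumerate}
\item[(a)] Every algorithm for the task in Theorem~\ref{thm:main}(a) has $\chi\ge cq/(t\log(2\Gamma t))$.
\item[(b)] Every $\kappa$-conditioned algorithm for a task in Theorem~\ref{thm:main}(b) has $t^7\kappa\ge c\,e^{cq/\chi}/(\Gamma^2p^3)$.
\item[(c)] Let $\Omega\in\R^{D\times t}$ be a random matrix with tensor train columns and $\E[\Omega\Omega^\intercal]=I$.
If $\Pr[\norm{\Omega^\intercal x}^2\ge\alpha\norm x^2]\ge\frac12$ for every $x$, then $t\ge c\alpha\,e^{cq/\chi}$.
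\end{enumerate}
\end{theorem}

Part (c) applies to every oblivious subspace injection with tensor train columns, whatever its distribution.

\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
The trace of a PSD matrix can be estimated to relative error $\eps$ with $\lceil9e^{\gamma}/\eps^2\rceil$ non-adaptive vector-matrix-vector queries, where:
\begin{enumerate}
\item[(a)] $\gamma=2q/\chi$ for the tensor train;
\item[(b)] $\gamma=24q/(\chi\ell)$ for the balanced tree, with $\ell=\lceil\log_n(16\chi)\rceil$;
\item[(c)] $\gamma=2q\,2^{-\lfloor(\log_2\chi)/7\rfloor^2}$ for the grid with $\chi\ge128$.
\end{enumerate}
\end{theorem}

Part (a) is known \cite{RR20,BKO26,CEMT26}, and part (b) applies the recursive sketch of \cite{AKK20}.
Part (c) needs a new way to lay that sketch out on the grid.

\section{Near-Orthogonality for Sums of Network Vectors}\label{sec:ortho}

Let $w\in\C^N$ be spherical.
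Let $X=\sum_aw_aA_a$, where $A_1,\dots,A_N$ are complex matrices of the same size, and set
\[
L=\sum_aA_a^*A_a,\qquad R=\sum_aA_aA_a^*.
\]
Jensen's inequality gives $\E\norm X_*\le\tr L^{1/2}$.
We show that this can be improved unless $\tr R^{1/2}$ is much larger than $\tr L^{1/2}$.

\begin{lemma}\label{lem:nuclear}
With $\eta=\frac1{16(N+1)}$, we have
\[
\E\norm X_*\le(1-\eta)\tr L^{1/2}+\frac{2\eta}{\sqrt N}\tr R^{1/2}.
\]
The same holds with $L$ and $R$ exchanged.
\end{lemma}

\begin{proof}
The last claim follows by transposing every $A_a$.
Let $\delta=2/N$.
We first prove that
\begin{equation}\label{eq:logdet}
\log\det(I+L)-\E\log\det(I+X^*X)\ge\frac{\tr[L(I+L)^{-1}]-\tr\min(R,\delta)}{8(N+1)},
\end{equation}
where $\min(\cdot,\delta)$ acts on eigenvalues.

\emph{Normalizing.}
Let $Y_a=A_a(I+L)^{-1/2}$ and $Y=\sum_aw_aY_a$.
Define
\[
L_Y=\sum_aY_a^*Y_a=L(I+L)^{-1}\preceq I,\qquad T=\sum_aY_aY_a^*\preceq R,\qquad\Delta=Y^*Y-L_Y.
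\]
Then $\E\Delta=0$ and $I+\Delta=(I+L)^{-1/2}(I+X^*X)(I+L)^{-1/2}\succ0$.
So the left side of \eqref{eq:logdet} equals $-\E\log\det(I+\Delta)$.

\emph{A bounded test matrix.}
Let $\Pi$ project onto the eigenvectors of $T$ with eigenvalue at least $\delta$, and let $\tau=\tr(T\Pi)\ge\delta\tr\Pi$.
Let $F$ equal $\sqrt\delta\,T^{-1/2}$ on the range of $\Pi$ and $0$ on its complement, so that $0\preceq F\preceq I$.
Define
\[
Z_a=FY_a,\qquad Z=\sum_aw_aZ_a,\qquad L_Z=\sum_aZ_a^*Z_a,\qquad\Delta'=Z^*Z-L_Z.
\]
We have $\sum_aZ_aZ_a^*=\delta\Pi$.
Since $Z=[Z_1\cdots Z_N](w\otimes I)$, this gives $\norm Z^2\le N\delta=2$, and hence $\Delta'\preceq2I$.

By \eqref{eq:fourth},
\[
\E\tr(\Delta\Delta')=\frac{N\norm{\sum_aY_aZ_a^*}_F^2-\tr(L_YL_Z)}{N+1}.
\]
Here $\sum_aY_aZ_a^*=TF$, so the first term in the numerator is $N\delta\tau=2\tau$.
Also $\tr(L_YL_Z)\le\tr L_Z=\delta\tr\Pi\le\tau$.
The same formula with $Z$ in place of $Y$ bounds $\E\tr\Delta'^2$.
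We obtain
\begin{equation}\label{eq:cov}
\E\tr(\Delta\Delta')\ge\frac\tau{N+1},\qquad\E\tr\Delta'^2\le\frac{N\delta^2\tr\Pi}{N+1}\le\frac{2\tau}{N+1}.
\end{equation}

\emph{Testing.}
Let $O=\Delta'/4\preceq I/2$.
The product $(I-O)(I+\Delta)$ of two positive definite matrices has positive eigenvalues.
Applying $\log x\le x-1$ to them gives
\[
\log\det(I-O)+\log\det(I+\Delta)\le\tr(\Delta-O-O\Delta).
\]
Since $y+\log(1-y)\ge-y^2$ for $y\le\frac12$, it follows that
\[
-\log\det(I+\Delta)\ge-\tr\Delta+\tr(O\Delta)-\tr O^2.
\]
By \eqref{eq:cov}, the right side has expectation at least $(\frac14-\frac2{16})\frac\tau{N+1}=\frac\tau{8(N+1)}$.
Finally, $\tr T=\tr L_Y$, and $T\preceq R$ orders the eigenvalues of these two matrices.
Therefore
\[
\tau\ge\tr T-\tr\min(T,\delta)\ge\tr L_Y-\tr\min(R,\delta).
\]
This proves \eqref{eq:logdet}.

\emph{Integrating over scales.}
Apply \eqref{eq:logdet} to the matrices $A_a/\sqrt\lambda$, and integrate over $\lambda>0$ against $\lambda^{-1/2}d\lambda$.
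For $x\ge0$,
\[
\int_0^\infty\!\log\Big(1+\frac x\lambda\Big)\frac{d\lambda}{\sqrt\lambda}=2\pi\sqrt x,\quad
\int_0^\infty\!\frac x{\lambda+x}\frac{d\lambda}{\sqrt\lambda}=\pi\sqrt x,\quad
\int_0^\infty\!\min\Big(\frac x\lambda,\delta\Big)\frac{d\lambda}{\sqrt\lambda}=4\sqrt{\delta x}.
\]
After dividing by $2\pi$, we find
\[
\tr L^{1/2}-\E\norm X_*\ge\eta\Big(\tr L^{1/2}-\frac{4\sqrt2}{\pi\sqrt N}\tr R^{1/2}\Big).
\]
The lemma follows because $4\sqrt2/\pi<2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $N=16d$.
For $j\ge1$, we can write $u_j=\sqrt{n_j/N}\,U_jw_j$, where $U_j\in\C^{n_j\times N}$ is a Haar-random isometry and $w_j\in\C^N$ is an independent spherical vector.
Contract $\psi$ with $u_0$ and with the matrices $\sqrt{n_j/N}\,U_j$.
This gives a tensor $\phi\in(\C^N)^{\otimes m}$ with $\E\norm\phi^2=\norm\psi^2$ and $\psi^\intercal u=\phi^\intercal(w_1\otimes\cdots\otimes w_m)$.
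These contractions do not increase the rank of any flattening.
So $\rank\phi_S\le td^{\partial S}$, and
\begin{equation}\label{eq:rank}
\norm{\phi_S}_*\le\sqrt{t\,d^{\partial S}}\,\norm\phi\qquad\text{for all }S\subseteq[m].
\end{equation}

Now condition on $\phi$.
Let $\phi^{(j)}$ be $\phi$ contracted with $w_{j+1},\dots,w_m$.
For $S\subseteq[j]$, define
\[
\Phi_j(S)=\E\norm{\phi^{(j)}_S}_*.
\]
The quantity we want to bound is $\Phi_0(\emptyset)$.

Fix $S\subseteq[j-1]$, and condition on $w_{j+1},\dots,w_m$.
Then $\phi^{(j-1)}_S=\sum_a[w_j]_aA_a$, where the $A_a$ are the slices of $\phi^{(j)}$ along mode $j$.
Stacking the slices vertically gives $\phi^{(j)}_{S\cup\{j\}}$, which has nuclear norm $\tr L^{1/2}$.
Stacking them horizontally gives $\phi^{(j)}_S$, which has nuclear norm $\tr R^{1/2}$.
Of the two sets $S$ and $S\cup\{j\}$, let $S^=$ be the one that puts $j$ on the same side as $\pi(j)$, and let $S^{\ne}$ be the other.
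Lemma~\ref{lem:nuclear}, in the appropriate orientation, gives
\[
\Phi_{j-1}(S)\le(1-\eta)\,\Phi_j(S^=)+\frac{2\eta}{\sqrt N}\,\Phi_j(S^{\ne}).
\]
We unroll this recursion for $j=1,\dots,m$.
Each $S\subseteq[m]$ arises from exactly one sequence of choices, and that sequence takes the second branch $\partial S$ times.
By \eqref{eq:rank},
\[
\Phi_0(\emptyset)\le\sum_{k=0}^m\binom mk(1-\eta)^{m-k}\Big(\frac{2\eta}{\sqrt N}\Big)^k\sqrt{t\,d^k}\,\norm\phi=\sqrt t\,\Big(1-\frac\eta2\Big)^m\norm\phi.
\]
To finish, note that $\eta/2=1/(32(16d+1))\ge1/(544d)$ and $\E\norm\phi\le\norm\psi$.
\end{proof}

\section{Proving Theorem~\ref{thm:main} and Theorem~\ref{thm:tt}}\label{sec:lower}

Our hard instances are real, so we first replace $u$ by a real vector.
Let $z$ be the longer of $\operatorname{Re}u$ and $\operatorname{Im}u$.
Then
\begin{equation}\label{eq:z}
D/2\le\norm z^2\le D,\qquad\text{and}\qquad|\ip\psi z|\le|\psi^\intercal u|\ \text{ for all real }\psi.
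\end{equation}
Call a fixed vector $\psi$ \emph{$\sigma$-blind} if $\E_z|\ip\psi z|\le\sigma\norm\psi$.
Call an algorithm $\sigma$-blind if, in every run, every vector in the span of its queries is $\sigma$-blind.
We will show that $\sigma$ cannot be small for a successful algorithm.
The next lemma handles adaptivity.

\begin{lemma}\label{lem:gauss}
Let $g$ be a standard Gaussian vector in a Euclidean space, and let $h$ be a fixed vector in that space.
A deterministic procedure with input $y$ picks subspaces $0=H_0\subseteq H_1\subseteq\cdots\subseteq H_t$.
It picks $H_i$ based on its earlier observations, and then observes $P_{H_i}y$.
Let $\mathbb Q$ and $\mathbb P$ be the laws of its transcript when $y=g$ and when $y=g+h$.
Then
\[
D_{TV}(\mathbb P,\mathbb Q)\le\mathbb Q\big[\norm{P_{H_t}h}>0.1\big]+0.05.
\]
\end{lemma}
\begin{proof}
Stop the procedure just before it observes any $H_i$ with $\norm{P_{H_i}h}>0.1$.
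Given the past, the new part of each observation is a standard Gaussian vector on $H_i\cap H_{i-1}^\perp$.
When $y=g+h$, it is shifted by the projection of $h$ onto that subspace.
By the chain rule, the two stopped transcripts have KL divergence at most $0.1^2/2$.
By Pinsker's inequality, their total variation distance is at most $0.05$.
So for any event $B$,
\[
\mathbb Q[B]\le\mathbb Q[\text{stop}]+\mathbb Q[B,\text{ no stop}]\le\mathbb Q[\text{stop}]+\mathbb P[B]+0.05.\qedhere
\]
\end{proof}

For randomized algorithms, we apply the lemma to each random seed and average.

\subsection{Vector-Matrix-Vector Queries}

\begin{lemma}\label{lem:vmv}
If a $\sigma$-blind vector-matrix-vector algorithm estimates the trace of every PSD matrix within a factor $\Gamma$, then $650\,\Gamma t\sigma\ge1$.
\end{lemma}
\begin{proof}
Let $A=yy^\intercal$, where either $y=g$ or $y=g+13\Gamma z$, with $g\sim\mathcal N(0,I)$ independent of $z$.
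With probability $0.95$ we have $\norm g^2\le20D$.
On that event, $\tr A\le20D$ in the first case, and $\tr A>20\Gamma^2D$ in the second case by \eqref{eq:z}.
So the probabilities that the estimate is at most $20\Gamma D$ differ between the cases by at least $\frac23\cdot0.95-(\frac13+0.05)=0.25$.

The answer to a query $v$ is determined by $\ip vy$.
So Lemma~\ref{lem:gauss} applies, with $H_i$ the span of the first $i$ queries.
When $y=g$, the space $H_t$ is independent of $z$.
Summing over an orthonormal basis of $H_t$ gives $\E\norm{P_{H_t}z}\le t\sigma$.
By Markov's inequality, $0.25\le130\,\Gamma t\sigma+0.05$.
\end{proof}

\subsection{Matrix-Vector Queries}

The previous instance is easy for the matrix-vector oracle, because $Av$ reveals the direction of $y$.
So we stop trying to hide the direction of the spike.
Instead we publish a long list of candidate directions, and hide which one was used.

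\begin{problem}\label{prob:spike}
Fix $\Lambda>1$.
Call a matrix \emph{small} if it is PSD and has trace at most $1$.
Call it \emph{spiked} if it equals a small matrix plus $ww^\intercal$, where $\norm w^2\ge\Lambda$.
Given that $A$ is small or spiked, decide which.
\end{problem}

\begin{lemma}\label{lem:mv}
If a $\sigma$-blind algorithm solves Problem~\ref{prob:spike} with $t$ matrix-vector queries to network vectors, then $\Lambda t^6p^3\sigma\ge c$.
\end{lemma}
\begin{proof}
\emph{The list.}
Let $\mathcal S$ be the set of sums of $t$ network vectors.
It contains the span of the queries, since network vectors are closed under scaling.
The entries of $\psi\in\mathcal S$ are polynomials of degree at most $p$ in $tp$ parameters.
So, for each fixed $\theta$, Imported Theorem~\ref{imp:vc} applies to the sets $\{y:\ip\psi y^2>\theta^2\norm\psi^2\}$, with $V=O(tp^2)$.

Draw independent copies $z_1,\dots,z_K$ of $z$, and uniformly random $f_1,\dots,f_K\in\{\pm1\}^D$.
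Use $\theta=200t\sigma$ for the first sample and $\theta=1/\sqrt2$ for the second.
For some $K=O(t^3p^2)$, there is an outcome in which all empirical frequencies in both samples are within $1/(200t)$ of their means.
Fix such an outcome.
For $\sigma$-blind $\psi$, Markov's inequality gives $\Pr[|\ip\psi z|>200t\sigma\norm\psi]\le1/(200t)$.
For $\psi\ne0$, the Paley--Zygmund inequality gives $\Pr[\ip\psi{f_1}^2>\norm\psi^2/2]\ge1/12$.
Writing $B=[z_1\cdots z_K\ f_1\cdots f_K]$, we conclude:
\begin{enumerate}
\item[(i)] For every $\sigma$-blind $\psi\in\mathcal S$, at most $K/(100t)$ indices $j$ have $|\ip\psi{z_j}|>200t\sigma\norm\psi$.
\item[(ii)] For every $\psi\in\mathcal S$, we have $\norm{B^\intercal\psi}^2\ge\norm\psi^2/2$.
\end{enumerate}
Let $\mathcal V$ be the span of the queries in any run.
Applying (i) to an orthonormal basis of $\mathcal V$ shows that
\begin{equation}\label{eq:most}
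\norm{P_{\mathcal V}z_j}\le200\,t^{3/2}\sigma\qquad\text{for all but $K/100$ indices }j.
\end{equation}

\emph{The instance.}
For a symmetric $2K\times2K$ matrix $Y$, define
\[
A(Y)=\frac1{4KD}\,B\Big(I+\frac Y{300\sqrt K}\Big)B^\intercal.
\]
Let $W=(G+G^\intercal)/2$, where $G$ has iid $\mathcal N(0,1)$ entries.
Then $W$ is a standard Gaussian vector in the space of symmetric matrices with the Frobenius inner product.
Since $\E\norm G\le2\sqrt{2K}$, we have $\norm W\le300\sqrt K$ with probability at least $0.99$.
On that event $A(W)$ is small, because $\norm B_F^2\le2KD$.
For $j\in[K]$, let $h_j=2400K^{3/2}\Lambda\,e_je_j^\intercal$.
On the same event,
\[
A(W+h_j)=A(W)+\frac{2\Lambda}D\,z_jz_j^\intercal
\]
is spiked, by \eqref{eq:z}.
So for every $j$, the probabilities of answering ``small'' on $A(W)$ and on $A(W+h_j)$ differ by at least $\frac23\cdot0.99-(\frac13+0.01)>0.3$.

\emph{Indistinguishability.}
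The answer to a query $v$ is determined by $Yx$, where $x=B^\intercal v$.
Let $\mathcal X_i$ be the span of the first $i$ such vectors $x$.
Knowing $Y$ on $\mathcal X_i$ is equivalent to knowing $P_{H_i}Y$, where $H_i^\perp$ is the space of symmetric matrices that vanish on $\mathcal X_i$.
So Lemma~\ref{lem:gauss} applies.

Let $l_j=\norm{P_{\mathcal X_t}e_j}^2$.
Then $\norm{P_{H_t}(e_je_j^\intercal)}_F^2=1-(1-l_j)^2\le2l_j$.
Since $\mathcal X_t=B^\intercal\mathcal V$, property (ii) gives
\[
l_j=\sup_{0\ne\psi\in\mathcal V}\frac{\ip\psi{z_j}^2}{\norm{B^\intercal\psi}^2}\le2\norm{P_{\mathcal V}z_j}^2.
\]
By \eqref{eq:most}, in every run, $99\%$ of the indices $j$ therefore satisfy
\[
\norm{P_{H_t}h_j}_F\le CK^{3/2}\Lambda t^{3/2}\sigma\le C'\Lambda t^6p^3\sigma.
\]
Suppose the right side is at most $0.1$.
Averaging Lemma~\ref{lem:gauss} over $j$ bounds the average total variation distance by $0.01+0.05$.
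This contradicts the gap of $0.3$.
\end{proof}

\subsection{Completing the Proofs}

Each task in Theorem~\ref{thm:main}(b) solves Problem~\ref{prob:spike} with $\Lambda=4\Gamma^2$.
Indeed, every Schatten norm is at most $1$ on small matrices and at least $\Lambda$ on spiked ones.
For the second task, eigenvalue interlacing gives $\sum_{i\ge2}\lambda_i(A)\le1$ in both cases.
So $\norm{\hat A}\le1+\Gamma$ if $A$ is small, and $\norm{\hat A}\ge3\Gamma$ if $A$ is spiked.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:overlap} and \eqref{eq:z}, every $t$-query algorithm is $\sigma$-blind with $\sigma=\sqrt t\,e^{-\beta}$.
Apply Lemmas~\ref{lem:vmv} and~\ref{lem:mv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tt}]
Build $z$ from the vector $u$ of Lemma~\ref{lem:single}.

(a) A sum of $t$ tensor trains is a tensor train of bond dimension $t\chi$.
So the algorithm is $\sigma$-blind with $\sigma=Ce^{-cq/(t\chi)}$, and Lemma~\ref{lem:vmv} applies.

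(b) If $\psi=\sum_ia_iv_i$ for $\kappa$-conditioned queries $v_i$, then $\sum_i|a_i|\norm{v_i}\le\sqrt t\,\kappa\norm\psi$.
So the algorithm is $\sigma$-blind with $\sigma=C\sqrt t\,\kappa e^{-cq/\chi}$, and Lemma~\ref{lem:mv} applies.

(c) Take $z$ independent of $\Omega$, and let $\omega_i$ be the columns of $\Omega$.
Since $\E\norm\Omega_F^2=D$,
\[
\tfrac12\sqrt{\alpha D/2}\le\E\norm{\Omega^\intercal z}\le Ce^{-cq/\chi}\,\E\sum_i\norm{\omega_i}\le Ce^{-cq/\chi}\sqrt{tD}.\qedhere
\]
\end{proof}

\section{Proving Theorem~\ref{thm:upper}}\label{sec:upper}

A CountSketch \cite{CCF02} with $r$ outputs is a matrix $G$ with $Ge_y=\xi(y)e_{h(y)}$.
Here the signs $\xi(y)$ are uniform and $4$-wise independent, and the hash $h$ is independent of them, with collision probability $1/r$.
For any matrix $M$ with rows $M_y$,
\[
\norm{GM}_F^2=\norm M_F^2+\sum_{y\ne y'}\xi(y)\xi(y')\,\mathbf 1_{[h(y)=h(y')]}\ip{M_y}{M_{y'}}.
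\]
It follows that $\E\norm{GM}_F^2=\norm M_F^2$ and $\E\norm{GM}_F^4\le(1+2/r)\norm M_F^4$.

Suppose that the functional $\omega^\intercal$ is a composition of isometries and independent CountSketches, each acting on some of the current indices.
Suppose there are $k$ sketches with $r$ outputs, followed by a final sketch with one output.
Writing $A=MM^\intercal$ and applying the bounds above step by step, we get
\[
\E[\omega^\intercal A\omega]=\tr A,\qquad\E[(\omega^\intercal A\omega)^2]\le3e^{2k/r}(\tr A)^2.
\]
By Chebyshev's inequality, it suffices to average $\lceil9e^{2k/r}/\eps^2\rceil$ samples.
It remains to realize $\omega$ on each network with $2k/r\le\gamma$.

\paragraph{Trees.}
Each core maps its leg and its children's edges to its parent's edge.
At the root, use a sketch with one output.
At any other vertex, use an isometric embedding if the legs in its subtree have total dimension at most $\chi$, and a sketch with $r=\chi$ outputs otherwise.
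For the tensor train, $k\le q$.
In the balanced tree, every sketching vertex lies above at least $s=\max(1,\log_n\chi)$ leaves.
So $k\le2q/s\le12q/\ell$.

\paragraph{The grid.}
Let $s=\min(\lfloor(\log_2\chi)/7\rfloor,\sqrt q)$.
Split the rows and the columns into intervals with lengths in $[s,2s)$.
This cuts the grid into rectangles $B_1,\dots,B_m$, which we number along a snake so that consecutive rectangles are adjacent.
Let $x_j$ be the physical bits in $B_j$, and let $y_0$ be empty.
Define
\[
y_j=L_j(y_{j-1},x_j)\in\mathbb F_2^{s^2},\qquad[\omega]_x=(-1)^{\sum_jQ_j(y_{j-1},x_j)},
\]
where each $L_j$ is a uniformly random linear map and each $Q_j$ is a uniformly random polynomial of degree at most $2$ over $\mathbb F_2$.
A random linear map has collision probability $2^{-s^2}$.
The signs $(-1)^{Q_j}$ are $4$-wise independent, because for any four distinct points, some product of two affine functions equals $1$ at the first and $0$ at the other three.
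So $\omega^\intercal$ has the required form, with $r=2^{s^2}$ and $k=m-1$.
Here $k\le q$, and $k=0$ if $s=\sqrt q$.

To see that $\omega$ is a network vector, we compute $[\omega]_x$ by passing bits along edges.
Store $y_{j-1}$ in the top-left $s\times s$ corner of $B_j$, with one bit per vertex.
\begin{enumerate}
\item Broadcast each bit of $(y_{j-1},x_j)$ along its row and its column within $B_j$.
This uses at most $4s$ bits per edge.
Every pair of bits now meets at some vertex, so each monomial of $Q_j$ can be assigned to a vertex that knows its value.
\item Each bit of $y_j$ is a sum, over the rows of $B_j$, of a linear function of that row.
Accumulate this sum along the column of its position in the corner.
This uses at most $s$ bits per edge.
\item Translate $y_j$ to the corner of $B_{j+1}$.
Each edge serves at most two translations, so this uses at most $2s$ bits per edge.
\end{enumerate}
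Let each core be the indicator that its outgoing bits are computed correctly, times the sign of its assigned monomials.
For each $x$, exactly one assignment of the edge bits is consistent.
So the network contracts to $\omega$, and its bond dimension is at most $2^{7s}\le\chi$.
\qed

\section{Conclusion}

We determined the query complexity of trace estimation, up to polynomial factors and constants in the exponent, for balanced trees and for tensor trains with $n\ge\chi^{\Omega(1)}$.
On the grid, we located the threshold for $\log\chi$ up to a constant factor.
One case falls short.
For tensor trains with small $n$ and ill-conditioned queries, our lower and upper exponents differ by a factor $\log_n\chi$.
A version of Lemma~\ref{lem:single} for sums of $t$ tensor trains, losing only a power of $t$, would close this gap.
Our lower bounds also assume that all queries share one network.
Can an algorithm do better by choosing a different tree for each query?

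\begin{thebibliography}{99}\small
\bibitem{AKK20} T. Ahle, M. Kapralov, J. Knudsen, R. Pagh, A. Velingker, D. Woodruff, A. Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA, 2020.
\bibitem{BKO26} Z. Bujanovi\'c, D. Kressner, H. Oli\'c. Stochastic trace estimation with tensor train random vectors. arXiv:2606.15679, 2026.
\bibitem{CEMT25} C. Cama\~no, E. Epperly, R. Meyer, J. Tropp. Faster linear algebra algorithms with structured random matrices. arXiv:2508.21189, 2025.
\bibitem{CEMT26} C. Cama\~no, E. Epperly, R. Meyer, J. Tropp. Linear algebra at exponential scale via tensor network dimension reduction. arXiv:2606.15350, 2026.
\bibitem{CDF26} P. Cazeaux, M.-S. Dupuy, R. Figueroa Justiniano. Linear-scaling tensor train sketching. arXiv:2603.11009, 2026.
\bibitem{CCF02} M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP, 2002.
\bibitem{DHB20} A. Dalzell, N. Hunter-Jones, F. Brand\~ao. Random quantum circuits anti-concentrate in log depth. arXiv:2011.12277, 2020.
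\bibitem{GJ95} P. Goldberg, M. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. Machine Learning 18, 1995.
\bibitem{HM07} U. Haagerup, M. Musat. On the best constants in noncommutative Khintchine-type inequalities. J. Funct. Anal. 250, 2007.
\bibitem{HNQ16} P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter, Z. Yang. Holographic duality from random tensor networks. JHEP, 2016.
\bibitem{Jan97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KR21} B. Khavari, G. Rabusseau. Lower and upper bounds on the pseudo-dimension of tensor network models. NeurIPS, 2021.
\bibitem{KM15} V. Koltchinskii, S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. IMRN, 2015.
\bibitem{LDT24} G. Lami, J. De Nardis, X. Turkeshi. Anticoncentration and state design of random tensor networks. arXiv:2409.13023, 2024.
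\bibitem{LPP91} F. Lust-Piquard, G. Pisier. Non commutative Khintchine and Paley inequalities. Ark. Mat. 29, 1991.
\bibitem{MS22} L. Ma, E. Solomonik. Cost-efficient Gaussian tensor network embeddings for tensor-structured inputs. arXiv:2205.13163, 2022.
\bibitem{MA23} R. Meyer, H. Avron. Hutchinson's estimator is bad at Kronecker-trace-estimation. arXiv:2309.04952, 2023.
\bibitem{MSW25} R. Meyer, W. Swartworth, D. Woodruff. Understanding the Kronecker matrix-vector complexity of linear algebra. arXiv preprint, 2025.
\bibitem{RR20} B. Rakhshan, G. Rabusseau. Tensorized random projections. AISTATS, 2020.
\bibitem{Raz09} R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. J. ACM 56, 2009.
\bibitem{SER17} M. Simchowitz, A. El Alaoui, B. Recht. On the gap between strict-saddles and true convexity: an $\Omega(\log d)$ lower bound for eigenvector approximation. arXiv:1704.04548, 2017.
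\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix
\section{Near-Orthogonality for a Single Tensor Train}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $\nu_0=2\cdot81^4$, and let $b\le27$ be the least integer with $\nu:=n^b\ge\nu_0$.
Merge consecutive groups of $b$ modes into \emph{sites} of dimension $\nu$, and merge any leftover modes into one last site.
Let $u$ be the Kronecker product of independent spherical vectors, one for each site.

Let $k\ge0$ be the least integer with $\nu^k\ge\chi$, and let $L=4(k+1)$.
Consider a complex unit-norm tensor train $\phi$ of bond dimension $\chi$ with at least $L$ full sites.
Let $X$ be its squared norm after the first $L$ sites are contracted with spherical vectors, so that $\E X=1$.
We claim that
\begin{equation}\label{eq:window}
\E\sqrt X\le1-\frac{L}{48\nu_0^2\chi}.
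\end{equation}

\emph{The variance is large.}
Let $\rho_S=\phi_S\phi_S^*$, which has trace $1$.
Applying \eqref{eq:fourth} at each site gives
\[
\E X^2=\Big(\frac\nu{\nu+1}\Big)^L\sum_{S\subseteq[L]}\tr\rho_S^2=\E_S\big[\nu^{|S|}\tr\rho_S^2\big],
\]
where the random set $S$ contains each site independently with probability $1/(\nu+1)$.
We have $\tr\rho_S^2\ge1/\rank\phi_S$, and $\rank\phi_S\le\nu^{|S|}$.
Moving one site across a flattening changes its rank by a factor of at most $\nu$.
So also $\rank\phi_S\le\chi\nu^{|S\triangle[i]|}$ for each $i\le L$.

The sequence $W_i=|S|-|S\triangle[i]|$ is a $\pm1$ random walk from $0$ that steps up with probability $1/(\nu+1)$.
Writing $W^*=\max_{i\le L}W_i$, the rank bounds give
\[
\operatorname{Var}X\ge\E\big(\nu^{W^*}/\chi-1\big)_+.
\]
Compare this with the walk that steps up with probability $\nu/(\nu+1)$.
By Markov's inequality for the number of down steps, the second walk reaches $L/2$ within $L$ steps with probability at least $\frac12$.
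A path that ends at its first visit to level $j$ is exactly $\nu^{j}$ times more likely under the second walk.
Hence $\Pr[W^*\ge j]\ge\nu^{-j}/2$ for $1\le j\le L/2$.
For $j>k$, the function $(\nu^j/\chi-1)_+$ increases by at least $\nu^j/(2\chi)$ from $j-1$ to $j$.
Therefore
\[
\operatorname{Var}X\ge\sum_{j=k+1}^{L/2}\frac1{4\chi}\ge\frac L{16\chi}.
\]

\emph{The variance does not come from rare events.}
A complex Gaussian vector is a spherical vector $w$ times an independent scalar.
So Imported Theorem~\ref{imp:hyper} implies $\E f^4\le81(\E f^2)^2$ for every Hermitian form $f(w)$.
By Minkowski's integral inequality, this bound tensorizes over the sites.
Since $X-1$ is a Hermitian form in each of the $L$ spherical vectors,
\[
\E(X-1)^4\le81^L(\operatorname{Var}X)^2.
\]
Let $v=L/(2\nu_0^2\chi)\le\operatorname{Var}X$.
Using $k+1\le2^k$ and the minimality of $k$, we have $L\,81^L\le2\nu_0^{k+1}\le2\nu_0^2\chi$.
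So $81^Lv\le1$.
Put $Y=(X-1)^2v/\operatorname{Var}X$.
Since $\min(y,1)\ge y-y^2/4$ for $y\ge0$,
\[
\E\min\big((X-1)^2,1\big)\ge\E\min(Y,1)\ge v-81^Lv^2/4\ge v/2.
\]
Finally, $(\sqrt X-1)^2\ge\frac16\min((X-1)^2,1)$.
This gives $1-\E\sqrt X=\frac12\E(\sqrt X-1)^2\ge v/24$, which is \eqref{eq:window}.

\emph{Iterating.}
Contracting the first $L$ sites of a tensor train leaves a tensor train of the same bond dimension.
So we can apply \eqref{eq:window} to consecutive windows of $L$ sites, which together cover at least $q/b-1-L$ sites.
By Jensen's inequality, contracting the remaining sites does not increase the expected norm.
Since $L/(48\nu_0^2\chi)\le1$, we conclude that $\E|\psi^\intercal u|\le Ce^{-cq/\chi}\norm\psi$.
\end{proof}

\end{document}
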